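\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}

\begin{document}
\title{Interior Hot Spots for the $p$-Laplacian\\ on Simply Connected Planar Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the planar hot spots theorem does not extend to the
$p$-Laplacian. For every sufficiently large $p$ there is a smooth bounded
simply connected planar domain on which every first nontrivial Neumann
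eigenfunction attains its maximum and its minimum only at interior points.
We first construct a solution of the equation and then cut a domain along
its gradient lines. A small notch moves the maximum into the interior, and
a thin strip turns the solution into a limit of first eigenfunctions.
\end{abstract}

\section{Introduction and statement of main results}
\label{sec:intro}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, let $1<p<\infty$, and
write $\Delta_pu=\diver(|\nabla u|^{p-2}\nabla u)$. The smallest positive
eigenvalue of the Neumann problem
\[
 -\Delta_pu=\mu|u|^{p-2}u\ \text{ in }\Omega,\qquad
 |\nabla u|^{p-2}\partial_\nu u=0\ \text{ on }\partial\Omega
\]
is
\begin{equation}\label{eq:mu}
 \mu_p(\Omega)=\min\Bigl\{\frac{\int_\Omega|\nabla v|^p}{\int_\Omega|v|^p}:
 0\ne v\in W^{1,p}(\Omega),\ \int_\Omega|v|^{p-2}v=0\Bigr\}.
\end{equation}
Its eigenfunctions are exactly the minimizers in \eqref{eq:mu}. We call them
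\emph{first eigenfunctions}.

For $p=2$, Rauch's hot spots conjecture \cite{Rauch,BB} predicts that a first
eigenfunction takes its extreme values on $\partial\Omega$. This is now a
theorem for simply connected planar domains \cite{OpenAI}. At the other end of
the scale, Esposito, Kawohl, Nitsch, and Trombetti \cite{EKNT} proved the
corresponding statement for the limit problem $p=\infty$ on smooth convex
domains. These results raise the question whether simply connected planar
domains have the hot spots property for every $p$. The answer is no.

\begin{theorem}[Interior hot spots]\label{thm:main}
There is $p_0<\infty$ with the following property. For every $p\ge p_0$ there
is a bounded simply connected $C^\infty$ domain $\Omega\subset\R^2$ such that
every first eigenfunction $u$ of $\Omega$ satisfies
\begin{equation}\label{eq:fail}
 \min_{\overline\Omega}u<\min_{\partial\Omega}u,
 \qquad
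 \max_{\partial\Omega}u<\max_{\overline\Omega}u.
\end{equation}
\end{theorem}

Thus even the weakest form of the conjecture, which asks for one first
eigenfunction with one extremum on the boundary, fails for these $p$. We do
not compute $p_0$, and our domains are not convex.

In the linear case, the early positive results include those of Ba\~nuelos and
Burdzy \cite{BB}, Jerison and Nadirashvili \cite{JN}, and Atar and Burdzy
\cite{AB}. Judge and Mondal \cite{JM} treated triangles. The theorem of
OpenAI \cite{OpenAI} covers all smooth bounded simply connected planar domains.
It was extended to Lipschitz domains by Ba\~nuelos \cite{Ban} and by Deng,
Jiang, Yang, and Zou \cite{DJYZ}, and to H\"older domains by Li \cite{Li}.
The known counterexamples for $p=2$ have holes \cite{BW,Bur} or live in
dimension at least three \cite{AB3,dDP}. For the Neumann problem of the
$p$-Laplacian we refer to the survey \cite{KH}. We know of no earlier
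counterexample, for any $p$, on a simply connected planar domain.

Our construction uses homogeneous solutions of $\Delta_pW=1$. Those defined on
the whole plane were recently classified by Petrosyan \cite{Pet}, by means of
a period function; see also \cite{Hom}. We need the whole one-parameter family
of solutions in a sector, and we prove the required facts directly.
Cutting along gradient lines preserves the Neumann condition, as is familiar
from the theory of Neumann domains \cite{BF}. Our energy estimates rest on the
Picone identity \cite{AH} and the test functions of D\'iaz and Sa\'a \cite{DS}.
Narrow passages are a standard way to produce point interactions; see
\cite{KP}. Thin strips, together with the stability of an interior maximum
under uniform approximation, are also used for $p=2$ in \cite{Ban}.

\paragraph{Outline of the proof of Theorem~\ref{thm:main}.}
For $p>2$ a single point can carry flux. We look for a simply connected
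domain $D$ and a positive solution of $-\Delta_pu=\lambda u^{p-1}$ that
satisfies the Neumann condition except at one point $P\in\partial D$ and has
its maximum inside $D$. Put $w=1-u$.

\emph{Step 1. Collect a fan of gradient lines at one point.}
For large $p$ we construct a solution $w$ that is asymptotically radial at the
origin and whose gradient lines, in a fan of half-opening $4/\sqrt{p-1}$ or
so, all end at $P$ (Proposition~\ref{prop:fan}).

\emph{Step 2. Deform the solution near the origin.}
The radial solution of $\Delta_pW=1$ is joined to $W_*=|y|^q/q$, where
$q=p/(p-1)$, by a curve of homogeneous solutions. Each satisfies the Neumann
condition in a sector, whose half-opening goes from $\pi/\sqrt{2p}$ to $\pi/2$
along the curve (Lemma~\ref{lem:hom}). The initial sector fits into the fan.
We follow this curve slowly as $\log r\to-\infty$ and let $D$ be the region
between two gradient lines (Proposition~\ref{prop:room}). Near the origin, $D$
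is then almost a half-plane and $w$ is almost a multiple of $W_*$. Hence $u$
has a nearly level ridge that runs into $D$.

\emph{Step 3. Cut a notch.}
Removing a tiny triangle at the origin lowers the boundary end of the ridge.
The maximum moves into the interior (Proposition~\ref{prop:notch}).

\emph{Conclusion.}
We join the notched domain to its mirror image by a thin strip at $P$. As the
strip shrinks, the first eigenfunctions converge to multiples of the odd
extension of $u$. Finally we smooth the boundary.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains variational facts and a lemma that turns
approximate solutions into exact ones. Steps 1 and 2 are carried out in
Section~\ref{sec:construction}. Section~\ref{sec:interior} contains Step 3 and
the proof of Theorem~\ref{thm:main}. Section~\ref{sec:remarks} comments on the
range of $p$.

\subsection{Notation and conventions}

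\emph{Exponents.} From now on $p>2$, and
\[
 n=p-1,\qquad q=1+\frac1n,\qquad \gamma=1-\frac1n,\qquad
 \A(e)=|e|^{p-2}e\quad(e\in\R^2).
\]
The number $n$ need not be an integer.

\emph{Functions.} Points are $z=(x,y)$, with polar coordinates $(r,\varphi)$,
and $B_R$ is the disk of radius $R$ about the origin. \emph{Even} means even
in $y$. A \emph{flow line} of $w$ is an integral curve of $\nabla w$. By
Morrey's inequality, functions in $W^{1,p}$ of a planar Lipschitz domain are
H\"older continuous with exponent $1-2/p$ up to the boundary.

\emph{Domains.} We write $\Omega_j\to\Omega$ if these are bounded Lipschitz
domains with common Lipschitz character, $\partial\Omega_j\to\partial\Omega$ in
the Hausdorff distance, and $\mathbf 1_{\Omega_j}\to\mathbf 1_\Omega$ almost
everywhere. The extension operators $W^{1,p}(\Omega_j)\to W^{1,p}(\R^2)$ can
then be chosen uniformly bounded \cite{Che}. Every bounded simply connected
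Lipschitz domain is a limit, in this sense, of simply connected $C^\infty$
domains \cite[Theorem~1.12]{Ver}.

\section{Variational preliminaries and a correction lemma}
\label{sec:prelim}

\subsection{Ground states with a point condition}

Let $D$ be a bounded Lipschitz domain, $P\in\partial D$, and $h>0$. Put
\[
 \E(v)=\int_D|\nabla v|^p+h|v(P)|^p.
\]
A \emph{ground state} is a minimizer of $\E(v)/\int_D|v|^p$. A nonnegative
ground state $u$ exists. If $\lambda$ is the minimum, then
\begin{equation}\label{eq:weak}
 \int_D\A(\nabla u)\cdot\nabla\phi+h\,u(P)^n\phi(P)=\lambda\int_Du^n\phi
 \qquad(\phi\in W^{1,p}(D)).
\end{equation}
We shall use the elementary inequality
\begin{equation}\label{eq:bregman}
 \mathcal R(e',e):=|e'|^p-p\,\A(e)\cdot e'+n|e|^p
 \ge c_p(|e|+|e'|)^{p-2}|e-e'|^2 .
\end{equation}

The first lemma allows us to recognize a ground state from its equation.

\begin{lemma}[Positive solutions]\label{lem:picone}
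If $u\in W^{1,p}(D)$ satisfies \eqref{eq:weak} and $\min_{\overline D}u>0$,
then $\E(v)\ge\lambda\int_D|v|^p$ for all $v\in W^{1,p}(D)$. Equality holds
exactly for the multiples of $u$.
\end{lemma}

\begin{proof}
Taking $\phi=|v|^p/u^n$ gives
$\E(v)-\lambda\int_D|v|^p=\int_D\mathcal R(\nabla v,(v/u)\nabla u)$.
Now apply \eqref{eq:bregman}.
\end{proof}

\begin{lemma}[Converging domains]\label{lem:stable}
Let $\Omega_j\to\Omega$, and let $u_j$ be first eigenfunctions of $\Omega_j$
with $L^p$ norm one. Suitable extensions of the $u_j$ have a subsequence that
converges uniformly, and the limit restricts to a first eigenfunction of
$\Omega$. The same holds for ground states if $P$ and $h$ are fixed. In both
cases the minimum values converge.
\end{lemma}

\begin{proof}
Extend a minimizer for $\Omega$ to $\R^2$ and use it as a test function on
$\Omega_j$. In the case of \eqref{eq:mu}, first subtract a constant $c_j\to0$
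to meet the constraint. This bounds the upper limit of the minima by the
minimum for $\Omega$. The extended $u_j$ are therefore bounded in $W^{1,p}$,
and we may take their supports in a fixed disk. A subsequence converges weakly
and uniformly. The normalization and the constraint pass to the limit, and the
energy is lower semicontinuous on compact subsets of $\Omega$. Hence the limit
is a minimizer.
\end{proof}

\subsection{Correction of approximate solutions}

We shall solve elliptic equations on a strip without imposing any boundary
condition. There is then no obstruction to solvability. The linear part of the
next proof is the classical duality between solvability and unique
continuation.

Use coordinates $(s,\sigma)$, and put $\Sigma_b=\R\times[-b,b]$ and
$Q_j=[j-1,j+1]\times[-1,1]$ for $j\in\mathbb Z$. Consider an operator
\[
 \F(v)=F(s,\sigma,v,Dv,D^2v)
\]
that commutes with the reflection $\sigma\mapsto-\sigma$. We say that $\F$ is
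\emph{admissible with constant $M$} if the following hold. The function $F$ is
smooth, with bounded derivatives of all orders, on
$\Sigma_2\times\{|(v,Dv,D^2v)|\le1/M\}$. Its derivatives of order at most five
are bounded by $M$. The linearization $L$ of $\F$ at $v=0$ has ellipticity
constant at least $1/M$. Put
\[
 e_j=\|\F(0)\|_{C^1(Q_j)},\qquad \bar e_j=\sum_k e^{-|j-k|}e_k .
\]

\begin{lemma}[Correction]\label{lem:correct}
There are $c,C>0$, depending only on $M$, such that if $\sup_je_j\le c$, then
$\F(v)=0$ has a solution on $\Sigma_1$, even in $\sigma$, with
\[
 \|v\|_{C^{2,1/2}(Q_j)}\le C\bar e_j\qquad(j\in\mathbb Z).
\]
It is smooth in the interior. On $Q_j\cap\Sigma_{3/4}$, each derivative of $v$
is $O(\bar e_j^{1/2})$, uniformly in $j$.
\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty(\R\times(-\frac74,\frac74))$, let $N_j$ and $E_j$ be
the $L^2$ norms of $\phi$ and $L^*\phi$ on $(j-1,j+1)\times(-2,2)$. We claim
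that for each $\theta>0$,
\begin{equation}\label{eq:local}
 N_j\le\theta\sum_{|i-j|\le1}N_i+C(\theta,M)\sum_{|i-j|\le1}E_i .
\end{equation}
Otherwise, after translation, there is a sequence of such operators and
functions with $N_{-1}+N_0+N_1=1$, $N_0\ge\theta$, and $E_{-1}+E_0+E_1\to0$.
By interior $H^2$ estimates, a subsequence converges locally in $(-2,2)^2$ to
a nonzero solution of an elliptic equation with Lipschitz coefficients. This
solution vanishes for $|\sigma|>\frac74$, which contradicts unique
continuation \cite[Section~17.2]{Hor}.

Multiply \eqref{eq:local} by $e^{-2|j-k|}$, take $\ell^2$ norms in $j$, and fix
$\theta$ small. We obtain
\[
 \|e^{-2|s-k|}\phi\|_{L^2}\le C\|e^{-2|s-k|}L^*\phi\|_{L^2}.
\]
By the Riesz theorem, the equation $Lv=g$ in $\{|\sigma|<\frac74\}$ has a
solution, linear in $g$, with
$\|e^{2|s-k|}v\|_{L^2}\le C\|e^{2|s-k|}g\|_{L^2}$.
Given $g\in C^{1/2}(\Sigma_1)$, extend it across $|\sigma|=1$, split it by a
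partition of unity in $s$, and solve in this way for the piece located at
$s=k$. Summing and using interior Schauder estimates, we get a linear right
inverse $T$ of $L$ on $\Sigma_1$ with
\[
 \|Tg\|_{C^{2,1/2}(Q_j)}\le C\sum_ke^{-2|j-k|}\|g\|_{C^{1/2}(Q_k)} .
\]
After averaging with its reflection, $T$ preserves evenness.

We may assume $\F(0)\not\equiv0$ on $\Sigma_1$. Since
$\sum_ke^{-2|j-k|}\bar e_k\le C\bar e_j$ and $\F(v)-\F(0)-Lv$ is quadratically
small, the map $v\mapsto-T(\F(v)-Lv)$ is a contraction, for small $c$, on a
ball of fixed radius in the norm $\sup_j\|v\|_{C^{2,1/2}(Q_j)}/\bar e_j$. Its
fixed point is the required solution. Interior Schauder estimates bound all
derivatives on $\Sigma_{3/4}$, and interpolation gives the last assertion.
\end{proof}

\section{Construction of a solution with a ridge}
\label{sec:construction}

In this section $\lambda=n^2$, $\Lambda=\lambda^{1/n}$, and we study
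\begin{equation}\label{eq:w}
 \Delta_pw=\lambda(1-w)^n ,
\end{equation}
which is the equation for $w=1-u$. Where $w$ is small, $w/\Lambda$ nearly
solves $\Delta_pW=1$.

\subsection{Homogeneous solutions}

Put
\[
 W_*=\frac{|y|^q}q,\qquad \beta_0=\frac\pi{\sqrt{2p}} .
\]
Then $\A(\nabla W_*)=(0,y)$, so $\Delta_pW_*=1$.

\begin{lemma}[A curve of homogeneous solutions]\label{lem:hom}
For $0\le a<\frac12$ there are even solutions $W_a=r^qf_a(\varphi)$ of
$\Delta_pW=1$ in $\{x>0\}$, with $f_a(\varphi)$ positive and smooth in
$(a,\varphi)\in[0,\frac12)\times\R$, and a smooth function
$\beta:[0,\frac12)\to(0,\frac\pi2)$, such that:
\begin{enumerate}
\item[(i)] $W_0=2^{-1/n}r^q/q$ and $\beta(0)=\beta_0$.
\item[(ii)] If $a>0$, then $f_a'>0$ on $(0,\beta(a))$ and $f_a'<0$ on
$(\beta(a),2\beta(a))$.
\item[(iii)] As $a\to\frac12$, we have $\beta(a)\to\frac\pi2$, and
$W_a\to W_*$ in $C^1$ on $\{x\ge0,\ r\le1\}$.
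\end{enumerate}
\end{lemma}

\begin{proof}
For $W=r^qf(\varphi)$, write $\A(\nabla W)=rX$, where
$X=(\frac12+\xi,\zeta)$ in the polar frame. Then
$(qf,f')=|X|^{-\gamma}X$. The equation $\Delta_pW=1$ and the compatibility
condition $(|X|^{-\gamma}(\frac12+\xi))'=q|X|^{-\gamma}\zeta$ are equivalent to
\begin{equation}\label{eq:ode}
 \zeta'=-2\xi,\qquad \xi'=\bigl(2+(p-2)K\bigr)\zeta,
\end{equation}
where
\[
 K=\frac J{(\frac12+\xi)^2+n\zeta^2},\qquad J=\tfrac14-\xi^2-\zeta^2 .
\]
Start from $(\xi,\zeta)=(-a,0)$ and write
$(\xi,\zeta)=\rho(-\cos\theta,\sin\theta)$. Then
\[
 J'=-2(p-2)K\xi\zeta,\qquad \theta'=2+(p-2)K\sin^2\theta .
\]
While $0\le\theta\le\pi$, we have $J>0$, the function $\xi$ increases, and so
$\frac12+\xi\ge\delta:=\frac12-a$. The solution therefore exists until
$\theta=\pi$. This happens at an angle $\beta(a)<\pi/2$, which depends smoothly
on $a$. The system \eqref{eq:ode} is invariant under
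$(\varphi,\zeta)\mapsto(-\varphi,-\zeta)$, so the solution extends with period
$2\beta(a)$. This defines $f_a$ and proves (ii). For $a=0$ we have $K=1$, and
\[
 \beta(0)=\int_0^\pi\frac{d\theta}{2+(p-2)\sin^2\theta}=\beta_0 .
\]

For $0\le\theta\le\pi/2$ we have
$J'/J\le(p-2)\zeta\zeta'/(\delta^2+n\zeta^2)$, and $J(0)\le\delta$. Hence
\[
 J\le\delta\,(1+n\zeta^2/\delta^2)^{\gamma/2}\le C\delta^{1/n}.
\]
For $\pi/2\le\theta\le\pi$ the function $J$ decreases. Thus $J\to0$ and
$\rho\to\frac12$ uniformly as $a\to\frac12$. Since
$K\sin^2\theta\le J/(n\rho^2)$, we also get $\theta'\to2$ uniformly. Therefore
$\beta(a)\to\pi/2$ and $X\to(\sin^2\varphi,\sin\varphi\cos\varphi)$ uniformly
for $|\varphi|\le\pi/2$. The limit is the flux of $W_*$, which proves (iii).
\end{proof}

\subsection{A fan of flow lines ending at one point}
\label{subsec:fan}

This subsection requires $p$ to be large. We begin with the radial solution
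$R(r)$ of \eqref{eq:w}. It is determined by
\[
 R(0)=0,\qquad R'=(\Phi/r)^{1/n},\qquad
 \Phi(r)=n^2\int_0^rt(1-R(t))^n\,dt .
\]
For fixed $n$ we have $R=\Lambda W_0\,(1+O(r^q))$ as $r\to0$, and this relation
may be differentiated. Put $\tau=r\Phi'/\Phi$.

\begin{lemma}[The radial solution]\label{lem:radial}
For large $n$, the solution $R$ exists on $(0,\frac12]$. Each function
$(r\partial_r)^k\tau$, $k\ge0$, is bounded there uniformly in $n$. As
$n\to\infty$, we have $R(r)\to r$ uniformly and $\Phi\to1$ in
$C^\infty_{\mathrm{loc}}((0,\frac12])$.
\end{lemma}

\begin{proof}
As long as $R<1$ we have $\Phi\le n^2r^2/2$, so $R'\le n^{2/n}=1+o(1)$. This
gives existence and $(1-R)^n\ge e^{-2nr}$. Hence $\Phi\ge c\min\{1,(nr)^2\}$,
and $R'\ge c^{1/n}$ for $r\ge n^{-2}$. Thus
\[
 (1-o(1))(r-n^{-2})\le R(r)\le(1+o(1))r,\qquad (1-R)^n\le2e^{-0.9nr}.
\]
By dominated convergence, $\Phi(r)\to\int_0^\infty te^{-t}\,dt=1$ for fixed
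$r>0$. The derivatives of $\Phi$ are exponentially small on compact sets.

With $\vartheta=nrR'/(1-R)$, we have $\tau\le Ce^{-nr/2}$, $\vartheta\le3nr$,
and
\[
 r\tau'=\tau(2-\tau-\vartheta),\qquad
 r\vartheta'=\vartheta\Bigl(1+\frac{\tau-1+\vartheta}n\Bigr).
\]
So $(r\partial_r)^k\tau$ is $\tau$ times a polynomial in
$(\tau,\vartheta,1/n)$, and it is uniformly bounded.
\end{proof}

\emph{Coordinates.}
Fix $\Theta=32$ and $P=(\frac14,0)$. For $S\ge2$, choose a smooth odd function
$m:\R\to[-\Theta,\Theta]$ with
\[
 m(s)=-\Theta s/S\quad(|s|\le S-1),\qquad m(s)=-\Theta\quad(s\ge S+1),
\]
whose derivatives of each positive order are $O(1/S)$. Define
\[
 \ell(s)=\ell_0\exp\int_0^sm,\qquad x=\int_{-\infty}^s\ell,\qquad
 y=\frac{\ell(s)\sigma}{\sqrt n},
\]
with $\ell_0$ chosen so that $x\to\frac14$ as $s\to\infty$. Then
$d\ell/dx=m$. Moreover, $\ell=\Theta x$ for $s\le-S-1$, and
$\ell=\Theta(\frac14-x)$ for $s\ge S+1$. Thus $\Sigma_2$ corresponds to a thin
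lens whose ends are sectors with vertices $0$ and $P$. We have
\[
 \ell\partial_x=\mathcal D:=\partial_s-m\sigma\partial_\sigma,\qquad
 \ell\partial_y=\sqrt n\,\partial_\sigma .
\]

\emph{An approximate solution.}
Let $b'(x)=-\log(\ell/\Theta)$, and put
\[
 w_-=R(r),\qquad
 w_\circ=x+\frac{b(x)+m\ell\sigma^2/2}n+c_1,\qquad
 w_+=c_2-\frac{|z-P|^\gamma}\gamma .
\]
The function $w_+$ is $p$-harmonic. Choose $c_1,c_2$ so that $w_\pm=w_\circ$ at
$(s,\sigma)=(\pm(S+2),0)$. In the rest of this subsection, $o(1)$ and limits
refer to $n\to\infty$ with $S$ fixed.

On $-S-2\le s\le-S-1$, Lemma~\ref{lem:radial} shows that, with $Y=\sqrt n\,y$,
both $w=w_-$ and $w=w_\circ$ satisfy
\[
 n(w_x-1)\to-\log x-\frac{Y^2}{2x^2},\qquad nw_Y\to\frac Yx
\]
in $C^\infty$. Hence $n(w_--w_\circ)\to0$ in $C^\infty$ there. In the same way,
$n(w_+-w_\circ)\to0$ on $S+1\le s\le S+2$. Let $\bar w$ equal $w_\circ$ for
$|s|\le S+1$ and $w_\pm$ for $\pm s\ge S+2$, and interpolate in between by
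fixed cutoffs in $s$. Then $\bar w=x+o(1)$ uniformly on $\Sigma_2$.

\emph{The normalized equation.}
Put $\kappa(s)=\partial_x\bar w(x,0)$ and $k=n\,\partial_s\log\kappa$. For any
function $w$, define $X_1,X_2$ by
\[
 w_x=\kappa(1+X_1/n),\qquad w_y=\kappa X_2/\sqrt n ,
\]
and set
\begin{gather*}
 \pi_1=1+X_1/n,\qquad N=\pi_1^2+X_2^2/n,\qquad H=\lambda\ell\kappa^{-n}(1-w)^n,\\
 Y_{11}=\mathcal DX_1+k\pi_1,\qquad Y_{12}=\partial_\sigma X_1,\qquad
 Y_{22}=\partial_\sigma X_2 .
\end{gather*}
Then $|\nabla w|^2=\kappa^2N$ and
$(w_{xx},w_{xy},w_{yy})=\frac\kappa\ell(Y_{11}/n,Y_{12}/\sqrt n,Y_{22})$.
Therefore
\begin{equation}\label{eq:N}
\begin{split}
 \N(w)&:=\frac\ell\kappa|\nabla w|^{2-p}\bigl(\Delta_pw-\lambda(1-w)^n\bigr)\\
 &=\frac{Y_{11}}n+Y_{22}
 +\frac\gamma N\bigl(\pi_1^2Y_{11}+2\pi_1X_2Y_{12}+X_2^2Y_{22}\bigr)
 -HN^{-(n-1)/2}.
\end{split}
\end{equation}
The flow lines of $w$ satisfy
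\begin{equation}\label{eq:flow}
 \frac{d\sigma}{ds}=\frac{X_2}{\pi_1}-m\sigma .
\end{equation}

The point of this normalization is that the estimates below do not
deteriorate as $p$ grows.

\begin{lemma}[Uniform bounds]\label{lem:uniform}
There are absolute constants $M,C$ such that, for $n\ge n_0(S)$, the operator
$\F(v)=\N(\bar w+\kappa\ell v/n)$ is admissible with constant $M$, and
\[
 \sum_je_j\le\frac CS+o(1).
\]
For fixed $n$, we have $e_j=0$ for $j\le-S-3$ and $e_j=O(e^{-\Theta j})$ as
$j\to\infty$. For $w=\bar w$, the right side of \eqref{eq:flow} vanishes for
$|s|\ge S+2$ and tends to zero in $C^1$ for $|s|\le S+2$.
\end{lemma}

\begin{proof}
We first show that, for $w=\bar w$, the functions $X_1,X_2,k,H$ are bounded in
each $C^l(\Sigma_2)$ by a constant independent of $S$, once $n$ is large.

For $s\le-S-2$, put $\rho=r/x=(1+\Theta^2\sigma^2/n)^{1/2}$ and
$I=\int_0^{\log\rho}(\tau(xe^t)-1)\,dt$. Then
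\[
 \pi_1=\frac{e^{I/n}}\rho,\qquad X_2=\Theta\sigma\pi_1,\qquad
 k=\Theta(\tau(x)-1),\qquad H=\frac{\Theta\,\tau(r)e^I}\rho .
\]
Since $\partial_s=\Theta x\partial_x$ and $\log\rho=O(1/n)$, the bounds follow
from Lemma~\ref{lem:radial}. For $s\ge S+2$, the formulas for $\pi_1,X_2,k$
hold with $\tau=0$ and with $-\Theta$ in place of $\Theta$. For $|s|\le S+2$,
we have in $C^\infty$
\begin{equation}\label{eq:limits}
 X_1\to(m_s-m^2)\frac{\sigma^2}2,\qquad X_2\to m\sigma,\qquad k\to-m .
\end{equation}
For $s\ge-S-2$ we have $(1-\bar w)^n\le e^{-c_Sn}$, and $\kappa^{-n}\le C_S$.
So the derivatives of $H$ of order $l$ are at most
$C_{l,S}\,n^{l+2}e^{-c_Sn}\ell$ there. This proves the bounds, and also the
assertion about \eqref{eq:flow}.

Replacing $\bar w$ by $\bar w+\kappa\ell v/n$ adds $\mathcal Dv+(m+k/n)v$ to
$X_1$, adds $\partial_\sigma v$ to $X_2$, and multiplies $H$ by
\[
 \Bigl(1-\frac{\kappa\ell v}{n(1-\bar w)}\Bigr)^n .
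\]
The functions $\kappa\ell$ and $1/(1-\bar w)$ are uniformly bounded together
with their derivatives. The factor $N^{-(n-1)/2}$ converges to
$\exp(-X_1-X_2^2/2)$, smoothly for bounded $(X_1,X_2)$. Hence \eqref{eq:N}
gives the required bounds on $F$. If $\eta_1,\eta_2$ are the symbols of
$\mathcal D$ and $\partial_\sigma$, then the principal symbol of the
linearization is
\[
 \frac{\eta_1^2}n+\eta_2^2+\frac\gamma N(\pi_1\eta_1+X_2\eta_2)^2 ,
\]
which is uniformly positive definite. So $\F$ is admissible.

Finally, $\F(0)=0$ for $s\le-S-2$, and $\F(0)=-HN^{-(n-1)/2}$ for $s\ge S+2$.
For $|s|\le S+2$, inserting \eqref{eq:limits} in \eqref{eq:N} gives
\[
 \F(0)\to Y_{11}+2X_2Y_{12}+(1+X_2^2)Y_{22}=\frac{\sigma^2}2\,m_{ss}.
\]
The limit is supported where $||s|-S|\le1$, and it is $O(1/S)$ in $C^1$.
\end{proof}

\begin{proposition}[The fan]\label{prop:fan}
There are $S$ and $p_0$ such that, for $p\ge p_0$, equation \eqref{eq:w} has a
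smooth even solution $w_1=\bar w+\kappa\ell v/n$ in $\{|\sigma|<1\}$ with the
following properties. We have $\partial_xw_1\ge\kappa/2$ and $w_1\le\frac13$.
On $\Sigma_{3/4}$, the function $v$ and all its derivatives are
$O(e^{-|s|/2})$. The flow lines of $w_1$ satisfy
\begin{equation}\label{eq:drift}
 \Bigl|\frac{d\sigma}{ds}\Bigr|\le g(s)|\sigma|,\qquad\text{where }
 \int_\R g\le\frac14 .
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:correct}. By Lemma~\ref{lem:uniform}, we have
$\bar e_j=O(e^{-|j|})$ for fixed $n$, and
$\sum_j\|v\|_{C^2(Q_j)}\le C/S+o(1)$. The right side of \eqref{eq:flow} is odd
in $\sigma$. Passing from $\bar w$ to $w_1$ changes its $\sigma$-derivative on
$Q_j$ by at most $C\|v\|_{C^2(Q_j)}$. Hence \eqref{eq:drift} holds with
$\int g\le C/S+o(1)$. Choose first $S$ and then $n$ large.
\end{proof}

Near the origin, $\sigma=\sqrt n\tan\varphi/\Theta$. Since
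$\frac32\beta_0<3.4/\sqrt n$, we may increase $p_0$ so that
\begin{equation}\label{eq:fits}
 |\varphi|\le\tfrac32\beta_0\quad\Longrightarrow\quad|\sigma|\le\tfrac18
 \qquad(s\le-S-1).
\end{equation}
From now on $p\ge p_0$ is fixed, and constants may depend on $p$.

\subsection{Deformation near the origin}

By \eqref{eq:fits}, the fan is wider than the sector at which the curve of
Lemma~\ref{lem:hom} begins. We can therefore move along that curve as we
approach the origin, while the flow lines still end at $P$.

\begin{proposition}[A domain with a prescribed vertex]\label{prop:room}
For each $a\in(0,\frac12)$ there are a simply connected Lipschitz domain
$D\subset\{0<x<\frac14\}$, a number $h>0$, and an even solution
$u\in W^{1,p}(D)$ of \eqref{eq:weak} such that:
\begin{enumerate}
\item[(i)] $D$ is bounded by an arc from $0$ to $P$ in the upper half-plane and
by its mirror image. The arc is $C^1$ up to its ends. It meets the $x$-axis at
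the angle $\beta(a)$ at $0$, and at an angle in $(0,\frac\pi2)$ at $P$. The
arc and $u$ are smooth away from $0$ and $P$.
\item[(ii)] On $\overline D\setminus\{0,P\}$ we have $|\nabla u|\ge c\,r^{1/n}$
for some $c>0$. On $\overline D\setminus\{0\}$ we have $\frac12\le u<1$.
\item[(iii)] As $r\to0$, we have $1-u=\Lambda W_a+o(r^q)$ and
$-\nabla u=\Lambda\nabla W_a+o(r^{1/n})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $d>0$ with
\[
 d\le\beta_0/8,\qquad d<\min_{[0,a]}\beta,\qquad
 \beta_*:=\max_{[0,a]}\beta+d<\pi/2 .
\]
We shall choose a small $\eta>0$, and then a small $\eps>0$ and a very
negative $s_1$. The constants $C$ do not depend on these three parameters. Put
$t=\log r$ and $\omega=\eps+e^{s_1/2}$.

\emph{The solution.}
Replace $\sigma$ by $\tilde\sigma=\sigma/\chi(s)$. Here $\chi=\frac13$ for
$s\ge s_1$. For $s\le s_1-1$, the function $\chi$ is a constant so large that
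$\{|\tilde\sigma|<1\}$ contains the directions $|\varphi|\le\beta_*$. In
between, $\chi$ is a translate of a fixed smooth monotone function.

Let $t_1=\log x(s_1-1)$. Fix a smooth nondecreasing function $\hat\alpha$ that
equals $0$ on $(-\infty,0]$ and $a$ on $[1,\infty)$, and put
$\alpha(t)=\hat\alpha(\eps(t_1-t))$. On $\{|\tilde\sigma|\le2\}$ define
\[
 \tilde w=w_1\quad(s\ge s_1+1),\qquad
 \tilde w=\Lambda r^qf_{\alpha(t)}(\varphi)\quad(s\le s_1),
\]
and interpolate by a fixed cutoff. In the interpolation zone $\alpha=0$, and
$r^{-q}(w_1-\Lambda W_0)$ is $O(e^{s/2})$ together with all its derivatives in
$(s,\sigma)$.

For $s\le s_1+1$, the quantities $r$, $\ell$, and $\kappa^n$ are comparable to
$x$. For small $\omega$, the function $x^{-q}\tilde w$ has uniformly bounded
derivatives in $(s,\tilde\sigma)$ there, and
$x^{-1/n}\partial_r\tilde w$ is bounded below by a positive constant. Together
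with Proposition~\ref{prop:fan}, this shows that
$\F(v)=\N(\tilde w+\kappa\ell v)$ is admissible in the variables
$(s,\tilde\sigma)$, with a constant independent of $\eps$ and $s_1$.

Each $\Lambda W_\alpha$ solves $\Delta_pw=\lambda$, and
$(1-\tilde w)^n=1+O(r^q)$. Hence $e_j=0$ for $j\ge s_1+2$, and otherwise
\[
 e_j\le Ce^{j/2}+C\max_{Q_j}\bigl(|\alpha'|+|\alpha''|+|\alpha'''|\bigr).
\]
Thus $\sup e_j\le C\omega$, and Lemma~\ref{lem:correct} gives an even solution
$w=\tilde w+\kappa\ell v$ of \eqref{eq:w} in $\{|\tilde\sigma|<1\}$. For small
$\omega$ we have $w\le\frac12$ and $|\nabla w|\ge c\kappa$. Also
$\bar e_j\to0$ as $j\to\pm\infty$, which gives the asymptotics in (iii) for
$u=1-w$.

\emph{The flow lines.}
For $s\le s_1+1$ we have $\partial_rw>0$, and the flow lines satisfy
\begin{equation}\label{eq:angle}
 \Bigl|\frac{d\varphi}{dt}-\frac{f'_{\alpha(t)}(\varphi)}{qf_{\alpha(t)}(\varphi)}\Bigr|
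 \le\epsilon(t).
\end{equation}
Here $\epsilon(t)\le C(\bar e_j+e^{j/2}+|\alpha'(t)|)$, where $j$ is an integer
nearest to $s$ at the point $(e^t,0)$. The integrals of the higher derivatives
of $\alpha$ are $O(\eps)$, and the integral of $|\alpha'|$ over
$\{\alpha\le\eta\}$ is $\eta$. Therefore, in the range $s\le s_1+1$,
\[
 \sup\epsilon\le C\omega,\qquad
 \int_{\{\alpha\le\eta\}}\epsilon\,dt\le C(\eta+\omega),\qquad
 \lim_{t\to-\infty}\epsilon(t)=0 .
\]
Fix $\eta\in(0,a)$ so small that $C\eta\le d/2$ and
$|\beta(\alpha)-\beta_0|\le d$ for $\alpha\le\eta$.

By Lemma~\ref{lem:hom}(ii), for $\alpha\in[\eta,a]$ the quotient
$f_\alpha'/(qf_\alpha)$ is at most $-c(\eta)<0$ at $\beta(\alpha)+d$, and at
least $c(\eta)$ at $\beta(\alpha)-d$. So, for small $\omega$, a flow line
cannot leave the band
\[
 |\varphi-\beta(\alpha(t))|\le d
\]
as $t$ increases, as long as $\alpha(t)\ge\eta$. When $\alpha(t)=\eta$, such a
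line has $\varphi\le\beta_0+2d$. For $\alpha\le\eta$ we have $f'_\alpha\le0$ on
$[\beta_0+d,\frac32\beta_0]$. By \eqref{eq:angle}, the line then satisfies
$\varphi\le\beta_0+3d<\frac32\beta_0$ until $s=s_1+1$, provided
$C\omega\le d/2$. It stays in $\{y>0\}$ because the axis is a flow line. By
\eqref{eq:fits}, it arrives with $0<\sigma\le\frac18$.

For $s\ge s_1+1$, inequality \eqref{eq:drift} holds for $w$ with $g$ increased
by $C\bar e_j$ on $Q_j$. For small $\omega$ the integral of the new $g$ over
this range is at most $\frac12$. Hence the line stays in $\{\sigma<\frac14\}$,
and $\sigma$ has a positive limit $\sigma_\infty$. The line ends at $P$, with
limiting slope $-\Theta\sigma_\infty/\sqrt n$.

Now take flow lines that start at $\varphi=\beta(a)$ at values of $t$ tending
to $-\infty$. A subsequence converges to a flow line $\Gamma$ to which the
preceding discussion applies. Since $\epsilon(t)\to0$, each narrower band
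about $\beta(a)$ is also invariant for sufficiently negative $t$. So
$\varphi\to\beta(a)$ along $\Gamma$ as $r\to0$, and the tangent of $\Gamma$
converges to the radial direction. Let $D$ be the domain bounded by $\Gamma$
and its mirror image. This proves (i). Followed backward, every flow line in
$\overline D\setminus\{0,P\}$ tends to $0$. Hence $w>0$ on
$\overline D\setminus\{0\}$, and (ii) follows.

\emph{The weak equation.}
We have $\partial_\nu u=0$ on $\partial D\setminus\{0,P\}$. Near $P$,
$|\nabla u|\le C|z-P|^{-1/n}$, and so $u\in W^{1,p}(D)$ because $p/n<2$. Let
$\phi\in C^\infty(\R^2)$, and apply the divergence theorem on $D$ with disks of
radius $\rho$ about $0$ and $P$ removed. The flux term at $0$ is $O(\rho^2)$.
In the flux term at $P$, replacing $\phi$ by $\phi(P)$ costs $O(\rho)$. Letting
$\rho\to0$, we obtain
\[
 \int_D\A(\nabla u)\cdot\nabla\phi+\phi(P)\,\lambda\int_Du^n=\lambda\int_Du^n\phi,
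\]
where the coefficient of $\phi(P)$ is found by taking $\phi=1$. By density,
this is \eqref{eq:weak} with $h=\lambda u(P)^{-n}\int_Du^n$.
\end{proof}

\section{Interior maxima}
\label{sec:interior}

The function $u$ of Proposition~\ref{prop:room} still has its maximum at a
boundary point, the origin. We now remove a small triangle there.

\subsection{The notched half-plane}

The blow-up limit of this modification will be a problem on
\[
 G=\{(x,y):x>(1-|y|)_+\}.
\]

\begin{lemma}[The limit problem]\label{lem:model}
Let $V\in W^{1,p}_{\mathrm{loc}}(\overline G)$ be even and satisfy
\[
 \int_G\bigl(\A(\nabla V)\cdot\nabla\phi+\phi\bigr)=0
 \qquad(\phi\in C_c^\infty(\R^2)).
\]
Suppose that $Z=V-W_*$ satisfies
$\int_G\bigl(|y|^\gamma|\nabla Z|^2+|\nabla Z|^p\bigr)<\infty$. Then
$V(z_*)<\inf_{\partial G}V$ for some $z_*\in G$.
\end{lemma}

\begin{proof}
By Morrey's inequality, $|Z|\le C(1+r)^{1-2/p}$. Hence $V$ attains its infimum
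over $\partial G$.

On the two slanted sides of $G$ we have
$\A(\nabla W_*)\cdot\nu=-|y|/\sqrt2$, and on the rest of $\partial G$ this
flux vanishes. So $W_*+c$ is a subsolution of the Neumann problem for every
constant $c$. For $R>2$, let $\Gamma_R=G\cap\partial B_R$. Testing with
$(W_*+c-V)_+$ on $G\cap B_R$ and using the monotonicity of $\A$, we get
\[
 \min_{\overline{G\cap B_R}}Z=\min_{\overline{\Gamma_R}}Z .
\]
Since $\gamma<1$, the Cauchy--Schwarz inequality gives, for almost every $R$,
\[
 \bigl(\operatorname{osc}_{\Gamma_R}Z\bigr)^2
 \le CR^{1-\gamma}\int_{\Gamma_R}|y|^\gamma|\nabla Z|^2 .
\]
The right side tends to zero along a sequence $R_j\to\infty$. Consequently
$V(R_j,0)=Z(R_j,0)\to\inf_GZ$. It remains to show that $V>\inf_GZ$ on
$\partial G$. We may assume that this infimum is finite and equal to zero. Then
$V\ge W_*>0$ on $\partial G$, except possibly at the tip $(1,0)$.

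The function $V$ is $C^1$ in $G$ and, by reflection, up to the open sides of
$G$ \cite{Tol}. In $G\cap\{y>0\}$ we have $\diver(B\nabla Z)=0$, where
$B=\int_0^1D\A(\nabla W_*+t\nabla Z)\,dt$. This symmetric matrix is locally
uniformly elliptic, because $\nabla W_*\ne0$. On the upper slanted side,
\[
 B\nabla Z\cdot\nu=y/\sqrt2>0 .
\]
Thus $Z$ cannot have a minimum on the open slanted side, and $Z\not\equiv0$. By
the strong maximum principle, $Z>0$ in $G\cap\{y>0\}$. Hence $Z\ge\delta>0$ on
the segment $[\frac12,2]\times\{\frac12\}$.

On $G'=G\cap\{0<y<\frac12,\ x<2\}$, consider
\[
 U=\frac1q\bigl(y\cos\theta+(2-x)\sin\theta\bigr)^q,\qquad0<\theta<\frac\pi4 .
\]
Then $\Delta_pU=1$. On the slanted side and on the axis, $\partial_\nu U\le0$,
while $V$ satisfies the Neumann condition. On $x=2$ we have $U\le W_*\le V$. On
$y=\frac12$ we have $U\le W_*+\delta\le V$ if $\theta$ is small. By comparison,
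$V\ge U$ in $G'$. In particular, $V(1,0)\ge(\sin\theta)^q/q>0$.
\end{proof}

\subsection{Cutting the notch}

To apply Lemma~\ref{lem:model}, we must show that a notch of size $\eps$
changes the ground state by $O(\eps^q)$. This is the size of $1-u$ at distance
$\eps$ from the origin.

\begin{proposition}[A ground state with an interior maximum]\label{prop:notch}
There are a simply connected Lipschitz domain $D_*\subset\{0<x<\frac14\}$,
numbers $h,\lambda_*>0$, and a solution $u_*$ of \eqref{eq:weak} on $D_*$ with
eigenvalue $\lambda_*$, such that
\[
 \min_{\overline{D_*}}u_*>0,\qquad
 \max_{\partial D_*}u_*<\max_{\overline{D_*}}u_* .
\]
Near $P$, the domain $D_*$ coincides with one of the domains of
Proposition~\ref{prop:room}.
\end{proposition}

\begin{proof}
Let $D,h,u$ be given by Proposition~\ref{prop:room}, with $a$ close to
$\frac12$. Below, $C$ depends only on $p$, the constant $C_D$ may depend on
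$D$, and $\eps$ is small depending on $D$. By Lemma~\ref{lem:hom}(iii) and
Proposition~\ref{prop:room}, there is $r_0=r_0(D)$ such that, in $B_{10r_0}$,
\begin{equation}\label{eq:near}
\begin{gathered}
 D=\{x>g(y)\},\qquad g(0)=0,\qquad|g'|\le2\cot\beta(a)\le1,\\
 |\nabla u|\le Cr^{1/n},\qquad
 |\nabla u|\ge r^{1/n}/C\ \text{ if }\tfrac\pi8<\varphi<\tfrac\pi4,\qquad
 1-u\ge r^q/C\ \text{ on }\partial D .
\end{gathered}
\end{equation}
Put $D_\eps=D\cap\{x>\eps-|y|\}$. Then $D_\eps\to D$ as $\eps\to0$. Let
$u_\eps\ge0$ be a ground state of $D_\eps$ for the same $P$ and $h$, with
eigenvalue $\lambda_\eps$, normalized by
\begin{equation}\label{eq:norm}
 \int_{D_\eps}u_\eps^p=\int_{D_\eps}u^p .
\end{equation}
By Lemmas~\ref{lem:picone} and~\ref{lem:stable}, $\lambda_\eps\to\lambda$ and
$u_\eps\to u$ uniformly. Hence $\frac14\le u_\eps\le2$, and $u_\eps$ is unique
and even. Set
\[
 \psi=\log u-\log u_\eps,\qquad
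 E=\int_{D_\eps}\bigl(|\nabla u|^{p-2}|\nabla\psi|^2+|\nabla\psi|^p\bigr),\qquad
 M=\sup_{D_\eps\cap B_{2\eps}}|\psi| .
\]

\emph{The energy estimate.}
Test the equation of $u_\eps$ with $u_\eps-u^p/u_\eps^n$. Test the equation of
$u$, on $D_\eps$, with $\phi=u-u_\eps^p/u^n$. The eigenvalue terms vanish by
\eqref{eq:norm}, and the terms at $P$ cancel on adding. We obtain
\[
 \int_{D_\eps}\Bigl(u^p\,\mathcal R(\nabla\log u,\nabla\log u_\eps)
 +u_\eps^p\,\mathcal R(\nabla\log u_\eps,\nabla\log u)\Bigr)
 =\int_{D\cap\partial D_\eps}\phi\,\A(\nabla u)\cdot\nu .
\]
The curve on the right has length at most $C\eps$. On it, $|\phi|\le CM$ and
$|\A(\nabla u)|\le C\eps$. By \eqref{eq:bregman},
\begin{equation}\label{eq:EM}
 E\le C\eps^2M .
\end{equation}

We next bound $M$ in terms of $E$. By \eqref{eq:norm}, $\psi$ has mean zero
with respect to the weight $(u^p-u_\eps^p)/\psi$, which lies between two
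positive constants. The $L^1$ Poincar\'e inequality and
Proposition~\ref{prop:room}(ii) give
\[
 \|\psi\|_{L^1(D_\eps)}\le C_D\|\nabla\psi\|_{L^1(D_\eps)}
 \le C_D\Bigl(\int_D|\nabla u|^{2-p}\Bigr)^{1/2}E^{1/2}\le C_DE^{1/2}.
\]
Let $\psi_j$ be the mean of $\psi$ over
$\{2^j\eps<r<2^{j+2}\eps,\ \frac\pi8<\varphi<\frac\pi4\}$, for those $j\ge0$
with $2^{j+2}\eps\le r_0$. The last of these means is at most $C_DE^{1/2}$ in
absolute value. On these sets $|\nabla u|^{p-2}\ge r^\gamma/C$. Poincar\'e's
inequality gives $|\psi_j-\psi_{j+1}|\le C(2^j\eps)^{-\gamma/2}E^{1/2}$, and so
\[
 |\psi_0|\le(C\eps^{-\gamma/2}+C_D)E^{1/2}\le C\eps^{-\gamma/2}E^{1/2}.
\]
Morrey's inequality above a $1$-Lipschitz graph gives
\[
 |\psi(z)-\psi_0|\le C(|z|+\eps)^{1-2/p}E^{1/p}\qquad(|z|\le r_0).
\]
With \eqref{eq:EM}, these yield
$M\le C\eps^{1-\gamma/2}M^{1/2}+C\eps M^{1/p}$. Since $2-\gamma=p/(p-1)=q$, it
follows that $M\le C\eps^q$. Hence
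\begin{equation}\label{eq:final}
 E\le C\eps^{2+q},\qquad
 |\psi(z)|\le C\eps^q\bigl(1+|z|/\eps\bigr)^{1-2/p}\qquad(|z|\le r_0).
\end{equation}

\emph{The blow-up.}
Take $a_k\to\frac12$, with the corresponding $D$, $u$, and $r_0$. For each $k$
choose $\eps=\eps_k\le r_0/k^2$ so small that \eqref{eq:final} holds, that
$|\lambda_\eps-\lambda|<1/k$, and that the relative errors in
Proposition~\ref{prop:room}(iii) are below $1/k$ in $B_{k\eps}$. Since $u<1$
away from the origin, we can also arrange that
\begin{equation}\label{eq:far}
 \sup_{D_\eps\setminus B_{r_0}}u_\eps<\inf_{D_\eps\cap B_{k\eps}}u_\eps .
\end{equation}
On $G_k=\eps^{-1}D_\eps$, define
\[
 V_k(z)=\frac{1-u_\eps(\eps z)}{\Lambda\eps^q},\qquad
 U_k(z)=\frac{1-u(\eps z)}{\Lambda\eps^q},\qquad
 Z_k(z)=\frac{\psi(\eps z)}{\Lambda\eps^q}.
\]
By \eqref{eq:near}, on bounded sets the $G_k$ are regions to the right of
$1$-Lipschitz graphs that converge to $\partial G$. By
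Lemma~\ref{lem:hom}(iii), $U_k-W_*\to0$ in $C^1$ on bounded sets. By
\eqref{eq:final},
\[
 \int_{G_k}\bigl(|\nabla U_k|^{p-2}|\nabla Z_k|^2+|\nabla Z_k|^p\bigr)\le C,
 \qquad|Z_k|\le C(1+r)^{1-2/p}\quad(r\le r_0/\eps).
\]
Extend $Z_k$ by reflection across the graph. A subsequence converges locally
uniformly, and weakly in $W^{1,p}_{\mathrm{loc}}$, to an even function $Z$.
Since $|\nabla W_*|^{p-2}=|y|^\gamma$, lower semicontinuity shows that $Z$
satisfies the integral condition of Lemma~\ref{lem:model}.

The identity $1-u_\eps=(1-u)+u(1-e^{-\psi})$ shows that $V_k\to V=W_*+Z$
uniformly on bounded sets, and that $V_k$ is bounded there in $W^{1,p}$. On
bounded sets, $V_k$ satisfies the Neumann condition and
\[
 \Delta_pV_k=(\lambda_\eps/\lambda)\,u_\eps(\eps z)^n\to1 .
\]
By interior $C^{1,\alpha}$ estimates \cite{Tol}, $\nabla V_k\to\nabla V$ in
$G$. Hence $\mathbf1_{G_k}\A(\nabla V_k)$ converges weakly in
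$L^q_{\mathrm{loc}}$ to $\mathbf1_G\A(\nabla V)$. So $V$ satisfies the
hypotheses of Lemma~\ref{lem:model}. Let $z_*$ be the point given there.

We claim that $V_k(z_*)<\min_{\partial G_k}V_k$ for large $k$. By
\eqref{eq:near} and \eqref{eq:final},
\[
 V_k\ge r^q/C-C(1+r)^{1-2/p}\qquad\text{on }\partial G_k\cap\{2\le r\le r_0/\eps\}.
\]
Fix $R$ so that the right side exceeds $V(z_*)+1$ for $r\ge R$. On
$\partial G_k\cap\overline{B_R}$ the claim follows from uniform convergence,
and for $r\ge r_0/\eps$ it follows from \eqref{eq:far}. Thus $D_*=D_\eps$ and
$u_*=u_\eps$ have the required properties for large $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The point condition at $P$ can be realized by a thin strip that leads to a
second copy of $D_*$. Lemma~\ref{lem:picone} then identifies the limits of all
first eigenfunctions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
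Let $D_*,h,\lambda_*,u_*$ be as in Proposition~\ref{prop:notch}. For small
$l>0$, put $\delta=2^{-n}hl^n$, so that $\delta/l\to0$ as $l\to0$. Translate
$D_*$ so that $P=(-l/2,0)$, and let $D_*'$ be its mirror image in the $y$-axis.
Set
\[
 T_l=\{|x|<l/2+K\delta,\ |y|<\delta/2\},\qquad
 \Omega_l=D_*\cup T_l\cup D_*' .
\]
Since $D_*$ has a positive angle at $P$, we can fix $K$ so that the short sides
of $T_l$ lie in $D_*$ and $D_*'$. Then $\Omega_l$ is a bounded simply connected
Lipschitz domain. We identify functions on $D_*'$ with functions on $D_*$.

Let $v\in W^{1,p}(D_*)$ be constant near $P$. Extend it by $v(P)$ to
$T_l\cap\{x\le-l/2\}$, and then to a function that is odd in $x$ and linear in
$x$ for $|x|\le l/2$. Its energy is
\[
 2\int_{D_*}|\nabla v|^p+\delta l^{-n}|2v(P)|^p=2\E(v).
\]
Such $v$ are dense in $W^{1,p}(D_*)$. Hence
$\limsup_{l\to0}\mu_p(\Omega_l)\le\lambda_*$.

Let $u_l$ be first eigenfunctions of $\Omega_l$ with $L^p$ norm one, along any
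sequence $l\to0$. Along a subsequence, their restrictions to $D_*$ and $D_*'$
converge weakly and uniformly to functions $v$ and $v'$. Let $f_l(x)$ be the
mean of $u_l$ over the cross-section of $T_l$. Morrey's inequality on squares
of side $\delta$ gives $u_l-f_l=o(1)$ uniformly in $T_l$. It also shows that
$u_l$ converges uniformly to $v(P)$ and to $v'(P)$ on the two parts of $T_l$
where $|x|\ge l/2$. Put $\tau_l=\int_{-l/2}^{l/2}|f_l'|$. By H\"older's
inequality,
\[
 \int_{T_l\cap\{|x|<l/2\}}|\nabla u_l|^p\ge\delta l^{-n}\tau_l^p=2^{-n}h\,\tau_l^p .
\]
We may thus assume that $\tau_l\to\tau_*\ge|v(P)-v'(P)|$. In particular, $u_l$
is uniformly bounded in $T_l$, and
\begin{equation}\label{eq:constraint}
 \int_{D_*}(|v|^p+|v'|^p)=1,\qquad
 \int_{D_*}(|v|^{p-2}v+|v'|^{p-2}v')=0 .
\end{equation}
Put $c=(v(P)+v'(P))/2$. By Lemma~\ref{lem:picone},
\begin{align*}
 \lambda_*&\ge\int_{D_*}(|\nabla v|^p+|\nabla v'|^p)+2^{-n}h\,\tau_*^p\\
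 &\ge\E(v-c)+\E(v'-c)
 \ge\lambda_*\int_{D_*}(|v-c|^p+|v'-c|^p)\ge\lambda_* .
\end{align*}
The last inequality holds because, by \eqref{eq:constraint}, the last integral
is a strictly convex function of $c$ with minimum $1$ at $c=0$. So equality
holds throughout. It follows that $c=0$, that $v=tu_*$ and $v'=-tu_*$ for some
$t\ne0$, and that $\tau_*=|v(P)-v'(P)|$.

The last identity implies that $f_l$ stays between $v(P)$ and $v'(P)$, up to
$o(1)$. Hence $|u_l|\le|t|u_*(P)+o(1)$ in $\overline{T_l}$. Since
$P\in\partial D_*$, we conclude that
\[
 \max_{\partial\Omega_l}|u_l|\le|t|\max_{\partial D_*}u_*+o(1),\qquad
 \max_{\overline{\Omega_l}}(\pm u_l)\ge|t|\max_{\overline{D_*}}u_*-o(1).
\]
By Proposition~\ref{prop:notch}, $u_l$ eventually satisfies \eqref{eq:fail}.
The sequence was arbitrary, so for all small $l$ every first eigenfunction of
$\Omega_l$ satisfies \eqref{eq:fail}.

Fix such an $l$, and choose simply connected $C^\infty$ domains
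$\Omega^j\to\Omega_l$. Suppose that infinitely many $\Omega^j$ had a first
eigenfunction violating \eqref{eq:fail}. By Lemma~\ref{lem:stable}, a
subsequence of these, normalized, would converge uniformly to a first
eigenfunction of $\Omega_l$. The limit would attain its maximum or its minimum
on $\partial\Omega_l$, a contradiction. Hence $\Omega=\Omega^j$ proves the
theorem for large $j$.
\end{proof}

\section{Comments on the range of $p$}
\label{sec:remarks}

\begin{remark}[Where large $p$ enters]
The size of $p$ is used only in Section~\ref{subsec:fan}. There, flow lines
that leave the origin in a fan of half-opening larger than
$\beta_0=\pi/\sqrt{2p}$ are brought together at one point. For large $p$ this
fan is narrow, and the source $\lambda u^{p-1}$ is negligible at distances much
larger than $1/p$ from the origin. For $p=2$, system \eqref{eq:ode} is linear
and $\beta(a)=\pi/2$ for every $a$. The fan would then have to be wider than a
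half-plane.
\end{remark}

\begin{remark}[Questions left open]
The domain in Theorem~\ref{thm:main} depends on $p$, and both the notch and the
strip destroy convexity. The theorem is therefore consistent with the result of
\cite{EKNT} for $p=\infty$. We do not decide the hot spots problem for convex
planar domains when $p\ne2,\infty$, nor for simply connected planar domains
when $1<p<p_0$ and $p\ne2$.
\end{remark}

\end{document}
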